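\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\SE}{\mathrm{S}_2\mathrm{E}}
\newcommand{\ZPE}{\mathrm{ZPE}^{\mathrm{NP}}}
\newcommand{\SPE}{\Sigma_2\mathrm{E}\cap\Pi_2\mathrm{E}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\Ex}{\mathbb{E}}

\title{\bf The Measure of Small Circuits at the Second Level of the Exponential Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oracle is constructed relative to which $\Ppoly$ does not have measure $0$ in $\SE$, in $\ZPE$, in $\SPE$, or in the $\EXP$ counterpart of any of these classes. Relative to this oracle, every martingale that can be approximated by a polynomial-time $\Sigma_2$ machine is bounded on some language in $\E$ that has circuits of size $O(n^4)$.

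It is known that $\Ppoly$ has measure $0$ in $\Delta_3\E$, relative to every oracle. Lutz and Mayordomo asked in 1999 whether a smaller class suffices, and Hitchcock recently asked whether $\SE$ does. The present result shows that no relativizing proof can lower the bound to the second level. This is so even though, relative to every oracle, $\SE$ contains languages of nearly maximal circuit complexity and $\Ppoly$ is meager in $\SE$.

Those lower bounds rule out the usual method of giving small circuits to an entire class. The proof is instead based on a forcing method for pairs of $\Sigma_2$ machines, which fixes the bets of a martingale while leaving room in the oracle for one language on which the bets fail.
\end{abstract}

\section{Introduction}

Resource-bounded measure makes it possible to say that a lower bound holds for almost every language in a complexity class. Circuit size has been a central example from the beginning. Lutz \cite{Lutz92} proved that almost every language in $\mathrm{ESPACE}$ requires circuits of nearly maximal size, and he later placed statements of this kind in a general theory of measure inside complexity classes \cite{Lutz98}. In that theory a set has measure $0$ in a class exactly when a single martingale, computable with the resources of the class, succeeds on all of its members that lie in the class.

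How small can the class be? Mayordomo \cite{May94} used Stockmeyer's approximate counting \cite{Sto85} to show that $\Ppoly$ has measure $0$ at the third level of the exponential hierarchy. Hitchcock and Vinodchandran \cite{HV06} obtained dimension $0$ in $\Delta_3\E$, and Hitchcock, Sekoni, and Shafei \cite{HSS25} extended the measure result to circuits of nearly maximal size. These proofs relativize. One of the twelve problems of Lutz and Mayordomo \cite{LM99} asks for a class smaller than $\Delta_3\E$. Conditional answers are known for $\EXP^{\NP}$ \cite{KL98} and $\E^{\NP}$ \cite{HSS25}. For these two classes there are oracles under which the whole class has small circuits \cite{Wil85,Hel86}, so an unconditional proof cannot relativize.

No such obstacle exists for the larger classes at the second level. Building on work of Chen, Hirahara, and Ren \cite{CHR24}, Li \cite{Li24} proved that $\SE$, and hence $\ZPE$ and $\SPE$, contains a language requiring circuits of size $2^n/n$. His proof relativizes. Hitchcock \cite{Hit26} deduced that the languages with small circuits are meager in $\SE$, and he asked whether $\Ppoly$ also has measure $0$ there.

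In this paper we settle the relativized form of these questions for all three classes. We construct an oracle relative to which every martingale that a $\Sigma_2$ machine can approximate in polynomial time is bounded on some language in $\E\cap\Ppoly$. The approximation need not be single-valued. The same holds for quasi-polynomial time, with $\EXP$ in place of $\E$. Thus the third level in Mayordomo's theorem cannot be replaced by the second in any relativizing proof, although it can be so replaced in the corresponding theorems about existence and about category. We do not decide the unrelativized question, whose answer is positive under a derandomization hypothesis \cite{HSS25}.

The construction hides each truth table of the desired language at one short address in the oracle. It also stores decoys at other addresses, in order to fix the bets of the martingale before the truth table is chosen. Two difficulties arise. First, Li's algorithm defeats an adversary who insists on being able to store an arbitrary string. We therefore restrict what may be stored, by means of potential functions that we call \emph{ledgers}. Second, a machine may give contradictory answers for a partially built oracle. To disqualify it we must preserve two true $\Sigma_2$ statements forever, while continuing to work against all other machines. A random background, stored in advance, makes this possible.

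Several ingredients have precedents. Ledgers are potentials in the style of Erd\H{o}s and Selfridge \cite{ES73}, and Aaronson \cite{Aar06} used a potential function to build oracles with small circuits. The repeated elimination of certificates recalls Cai's proof that $\mathrm{S}_2\mathrm{P}\subseteq\mathrm{ZPP}^{\NP}$ \cite{Cai07}. Spread distributions, and their duality with fractional covers, come from work on sunflowers and thresholds \cite{ALWZ21,FKNP21}, although we need only a second moment estimate. The closest earlier black-box lower bounds for $\Sigma_2$ computation that we know are Santha's for Arthur--Merlin games \cite{San89} and that of Korten and Pitassi for strong range avoidance \cite{KP24}. The proof of the main theorem is self-contained apart from the finite minimax theorem.

\section{Notation and Machines}
\label{sec:notation}

The empty string is $\lambda$, and $v\sqsubseteq w$ means that $v$ is a prefix of $w$. Languages are identified with their characteristic sequences under the standard enumeration of $\{0,1\}^*$. Logarithms have base $2$. The size of an oracle circuit is its number of wires.

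A \emph{martingale} is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(v0)+d(v1)=2d(v)$ for all $v$. It \emph{succeeds} on a language if it is unbounded on the prefixes of that language. Scaling by a power of $2$, we always assume that $d(\lambda)\le1$. Then $d(v)\le 2^{|v|}$.

A set $X$ has \emph{measure $0$ in} a class $\mathcal C$ if a martingale computable in the function class associated with $\mathcal C$ succeeds on every element of $X\cap\mathcal C$ \cite{Lutz92,Lutz98}. For $\SE$ the associated class is single-valued $\mathrm{FS}_2\mathrm{P}$ \cite{Hit26}. For $\ZPE$ it is single-valued $\mathrm{FZPP}^{\NP}$, and for $\SPE$ it consists of the polynomially bounded total functions with graphs in $\Sigma_2\mathrm P$. For the $\EXP$ counterparts, polynomial time is replaced by quasi-polynomial time.

A \emph{$\Sigma_2$ machine} running in time $W$ is given by a deterministic oracle verifier that takes a \emph{certificate} $\pi\in\{0,1\}^W$ and a challenge $z\in\{0,1\}^W$ and halts within $W$ steps. The machine accepts if there is a $\pi$ such that the verifier accepts for all $z$. A \emph{run} is a computation of the verifier.

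\begin{definition}
A $\Sigma_2$ machine \emph{approximates} a martingale $d$, relative to a given oracle, if for every string $v$ it accepts $(v,q)$ for at least one $q\in\mathbb N$, and every such $q$ satisfies
\[
\bigl|2^{-|v|}q-d(v)\bigr|\le 2^{-|v|}.
\]
Running time is measured as a function of $|v|$.
\end{definition}

A martingale computable in any of the function classes above is approximated by a $\Sigma_2$ machine with the corresponding time bound. The machine guesses the output of the computation together with a proof of it, and then rounds. All these function classes are contained in the last one, relative to every oracle.

Let $M_7,M_8,\dots$ list the $\Sigma_2$ machines with polynomial or quasi-polynomial clocks. For each $a$ we form two further $\Sigma_2$ machines, whose inputs are \emph{questions} $(v,i)$ with $0\le i<2^{2|v|+1}$:
\begin{align*}
M_a^-\text{ accepts }(v,i)&\iff M_a\text{ accepts }(v,q)\text{ for some }q\le i,\\
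M_a^+\text{ accepts }(v,i)&\iff M_a\text{ accepts }(v,q)\text{ for some }q\text{ with }i+3\le q\le 2^{2|v|+1}.
\end{align*}
If $M_a$ approximates a martingale, then $M_a^-$ and $M_a^+$ never accept the same question.

Fix a strictly increasing integer polynomial $\omega_a(n)\ge n+5$ such that $M_a^\pm$ run in time $2^{\omega_a(n)}$ on all questions with $|v|<2^{n+1}$. We take $\omega_a$ to be linear if the clock of $M_a$ is polynomial. The distinct numbers
\[
T(a,n)=2^a\bigl(2\omega_a(n)+1\bigr)\qquad(a\ge7,\ n\ge0)
\]
are called \emph{stages}. Stage $T(a,n)$ will define a language $L_a$ at length $n$. When discussing a stage $T=T(a,n)$ we write $N=N_T=2^n$ and $W=2^{\omega_a(n)}$. Note that
\[
T>1000\qquad\text{and}\qquad 32N\le W\le 2^{T/256}.
\]
All numerical estimates below follow from these bounds.

\begin{definition}
Each stage $T$ has a \emph{region}, also denoted by $T$, whose set of \emph{positions} is $X_T=\{0,1\}^{T^4}$. An \emph{entry} in region $T$ is a pair $(x,\ell)$ consisting of a position $x\in X_T$ and a \emph{label} $\ell\in\{0,1\}^{N_T}$. A family of entries has a \emph{collision} if two of its members occupy the same position. A \emph{table} is a family without collisions.
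\end{definition}

We regard a label in region $T(a,n)$ as a subset of $\{0,1\}^n$. The \emph{code} of a table is the set of strings $0xu$ such that the table has an entry $(x,\ell)$ with $u\in\ell$. The length of $0xu$ determines the region. Our oracle will consist of the code of a table together with the \emph{marks}
\[
1^{2^{T(a,n)}}0u\qquad(a\ge 7,\ n\ge0,\ u\in L_a\cap\{0,1\}^n).
\]

A \emph{question of stage $T=T(a,n)$} is a question for $M_a^\pm$ with $|v|<2^{n+1}$. A run on such a question can query only the marks of earlier stages. Once those are fixed, the run depends only on the table. It \emph{inspects} position $x$ if it queries a string $0xu$. It inspects at most $W$ positions, all in regions at most $W$, and it behaves identically on tables that agree at these positions. A table \emph{satisfies} a certificate if all runs with that certificate accept, and \emph{violates} it otherwise.

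\section{Ledgers}
\label{sec:ledgers}

A ledger lists sets of entries that we wish to keep out of the oracle, and measures how close we have come to including them. Labels in our construction share long prefixes, so a shared prefix must be counted only once.

A \emph{node} is a pair $(T,v)$ with $1\le|v|\le N_T$. When the region $T$ is understood, $\nd(v)$ is the set of nodes $(T,v')$ with $v'\sqsubseteq v$. For a finite set $S$ of entries, $\nd(S)$ is the union of the sets $\nd(\ell)$ over the labels of its entries, each taken in its own region. A \emph{root} is a finite union of sets of the form $\nd(v)$.

\begin{lemma}
\label{lem:count}
If a root $R$ has $r$ nodes in region $T$, then
\[
\sum_{\ell\in\{0,1\}^{N_T}}2^{-|\nd(\ell)\setminus R|}\le r+1.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:count}]
Group the labels by their longest prefix $v$ with $\nd(v)\subseteq R$. There are at most $r+1$ groups. The group of $v$ has at most $2^{N_T-|v|}$ members, each contributing $2^{|v|-N_T}$.
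\end{proof}

For an entry $e$ in region $T$ we put
\[
X(e)=X_T,\qquad \rho(e)=\rho(T)=2^{-3T^2},\qquad \eta(e)=\eta(T)=2^{-3T}.
\]
For a finite set $S$ of entries and a root $R$ we put
\[
\eta(S)=\sum_{e\in S}\eta(e),\qquad
\beta_R(S)=2^{|\nd(S)\setminus R|}\prod_{e\in S}\rho(e)\,|X(e)|.
\]
We write $\beta$ for $\beta_\emptyset$.

\begin{definition}
A \emph{ledger} $\Lambda$ consists of a root $R$ and an assignment of masses $m(H)\ge0$, with finite sum, to the finite sets $H$ of entries. We require that a set of positive mass have at most $2^T$ entries in region $T$, for every $T$. The \emph{value} of $\Lambda$ at a finite set $F$ of entries is
\[
\Lambda(F)=\sum_H m(H)\sum_{S\subseteq H\cap F}\beta_R(S).
\]
\end{definition}

Clearly
\begin{equation}
\label{eq:lower}
\Lambda(F)\ge\sum_{H\subseteq F}m(H)\beta_R(H).
\end{equation}
Moreover, $\Lambda(F)$ is a sum of nonnegative coefficients indexed by the subsets of $F$. Hence, if $F\subseteq F'$ and $S\cap F'=\emptyset$, then
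\begin{equation}
\label{eq:super}
\Lambda(F\cup S)-\Lambda(F)\le\Lambda(F'\cup S)-\Lambda(F').
\end{equation}

We now describe the rules of the construction. It begins with a background table $Q$, to be chosen in section~\ref{sec:sat}, and passes through the stages in increasing order. At each moment there is a finite set $F$ of \emph{added} entries and a finite list of \emph{registered} ledgers. Both only grow. There is also a \emph{current prefix} $w$, which is $\lambda$ at the start of each stage and only grows during the stage. We write $F_\infty$ for the set of all entries ever added. The final oracle consists of the code of $Q\cup F_\infty$ and the marks.

\begin{definition}
At a moment in stage $T$, a finite set $D$ of entries is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] $F\cup D$ is a table that uses no position occupied in $Q$.
\item[(ii)] Each entry of $D\setminus F$ either lies in a region greater than $T$, or lies in region $T$ and has a label extending $w$.
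\end{enumerate}
It is \emph{feasible} if, in addition,
\begin{enumerate}
\item[(iii)] $\Lambda(F\cup S)\le\Lambda(F)+\eta(S)$ for every registered $\Lambda$ and every $S\subseteq D\setminus F$.
\end{enumerate}
\end{definition}

The construction will obey three rules.
\begin{enumerate}
\item[(R1)] $F$ grows only by the addition of feasible sets.
\item[(R2)] A ledger is registered only when its value at $F$ is at most $1$.
\item[(R3)] At most $2^T$ entries are added by the end of stage $T$, and they all lie in regions at most $2^T$.
\end{enumerate}

\begin{lemma}
\label{lem:rules}
Assume that the construction obeys the rules.
\begin{enumerate}
\item[1.] The value of a registered ledger never exceeds $2$.
\item[2.] If $D$ is feasible, and $D'$ would be feasible after adding $D$, then $D\cup D'$ is feasible.
\item[3.] At every moment, every finite subset of $F_\infty$ is feasible.
\end{enumerate}
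\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:rules}]
No entry is added to region $T$ after stage $T$. Therefore $\eta(F)\le\sum_T2^T2^{-3T}<1$ at all times, and part 1 follows.

For part 2, admissibility is clear. Given $S\subseteq(D\cup D')\setminus F$, let $S_1=S\cap D$ and $S_2=S\setminus D$. By \eqref{eq:super},
\[
\Lambda(F\cup S)-\Lambda(F\cup S_1)\le\Lambda(F\cup D\cup S_2)-\Lambda(F\cup D)\le\eta(S_2).
\]
Also $\Lambda(F\cup S_1)-\Lambda(F)\le\eta(S_1)$, so (iii) holds.

Registering a ledger, extending $w$, and passing to the next stage can only shrink the collection of feasible sets. By part 2 and induction, the union of the next finitely many additions is therefore feasible now. Subsets of feasible sets are feasible, and part 3 follows.
\end{proof}

At the end of stage $T$ we will need to add an entry whose label has been chosen bit by bit. The next definition measures the cost of doing so.

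\begin{definition}
Let $T$ be the current stage, and let $|v|\le N_T$. Write $c_v(H)$ for the number of entries of $H$ in region $T$ whose labels extend $v$. Given a ledger $\Lambda$ with root $R$ and masses $m$, the ledger $\Lambda^v$ has root $R\cup\nd(v)$ and masses $m(H)\,c_v(H)\,2^{|\nd(v)\setminus R|}$. Thus
\begin{equation}
\label{eq:cond}
\Lambda^v(F)=\sum_Hm(H)\,c_v(H)\sum_{S\subseteq H\cap F}2^{|(\nd(S)\cup\nd(v))\setminus R|}\prod_{e\in S}\rho(e)|X(e)|.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:cond}
Fix $F$ and $y\in\{0,1\}^{N_T}$, and write $\delta_\Lambda(x)=\Lambda(F\cup\{(x,y)\})-\Lambda(F)$.
\begin{enumerate}
\item[1.] If $|v|<N_T$, then $\Lambda^{v0}(F)+\Lambda^{v1}(F)\le2\Lambda^v(F)$.
\item[2.] If $\nd(v)\subseteq R$, then $\Lambda^v(F)\le2^T\Lambda(F)$.
\item[3.] The average of $\delta_\Lambda(x)$ over $x\in X_T$ is at most $\rho(T)\Lambda^y(F)$.
\item[4.] If $v\sqsubseteq y$, then $\delta_{\Lambda^v}(x)\le2^T\delta_\Lambda(x)$ for all $x\in X_T$.
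\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:cond}]
We have $c_{v0}+c_{v1}=c_v$, and extending $v$ by one bit raises the exponent in \eqref{eq:cond} by at most $1$. This gives part 1. Part 2 holds because $c_v(H)\le2^T$.

If $(x,y)\in F$, then $\delta_\Lambda(x)=0$. Otherwise,
\[
\delta_\Lambda(x)=\rho(T)|X_T|\sum_{H\ni(x,y)}m(H)\sum_{S\subseteq H\cap F}2^{|(\nd(S)\cup\nd(y))\setminus R|}\prod_{e\in S}\rho(e)|X(e)|.
\]
Each $H$ occurs here for at most $c_y(H)$ values of $x$, which gives part 3. If $v\sqsubseteq y$, then $\nd(v)\subseteq\nd(y)$. Hence $\delta_{\Lambda^v}(x)$ is the same sum with the term of each $H$ multiplied by $c_v(H)$, which gives part 4.
\end{proof}

\section{Saturation}
\label{sec:sat}

In this section we choose the background table $Q$. It will be so rich that a certificate that tolerates $Q$ can also be made to tolerate all later additions to the regions beyond the current one.

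A \emph{claim} of stage $T=T(a,n)$ consists of a setting of the marks of earlier stages, a question of stage $T$, and one certificate for each of $M_a^-$ and $M_a^+$. A table satisfies the claim if it satisfies both certificates. There are at most $2^{2^T}$ claims of stage $T$. Until Lemma~\ref{lem:sat} we fix a stage $T$ and one of its claims $\gamma$. We call a region $T'$ \emph{outer} if $T<T'\le W$.

\begin{definition}
A \emph{threat} to a table $A$ consists of a set $V$ and a run with one of the two certificates of $\gamma$, subject to the following conditions.
\begin{enumerate}
\item[(i)] $V$ is a set of entries in outer regions, at distinct positions unoccupied in $A$.
\item[(ii)] On $A\cup V$, the run rejects and inspects every position of $V$.
\end{enumerate}
Thus $|V|\le W$. The threats to $A$ are \emph{$\kappa$-spread} if there is a probability distribution $\nu$ on them such that, for every finite set $S$ of entries,
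\[
\beta(S)\Pr_\nu[S\subseteq V]\le\kappa.
\]
\end{definition}

Threats that are not spread can all be excluded by one ledger.

\begin{lemma}
\label{lem:dual}
If the threats to $A$ are not $3$-spread, then there is a ledger $\Lambda$ such that $\Lambda(F)=1$ for every finite $F\subseteq A$, and $\Lambda(V)\ge3$ for every threat $V$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:dual}]
We use the empty root. If there are no threats, put mass $1$ on $\emptyset$. Otherwise, consider the following finite game. One player chooses a threat $V$. The other chooses a set $H$ of at most $W$ entries in outer regions, at positions unoccupied in $A$, and receives $\beta(H)$ if $H\subseteq V$ and $0$ otherwise. By hypothesis the value of this game exceeds $3$. The minimax theorem gives a probability distribution $m$ with $\sum_{H\subseteq V}m(H)\beta(H)\ge3$ for every threat. Use $m$ as the masses and apply \eqref{eq:lower}.
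\end{proof}

Threats that are spread will be carried out by the following random family of entries.

\begin{definition}
Let $T'$ be a stage, and let $B=B(T')=2^{4T'^2}$. A \emph{slot} is a sequence $(k_0,t_1,k_1,\dots,t_j,k_j)$ with $0\le j\le T'$, $1\le k_i\le B$, and $0\le t_i\le N_{T'}$. If $j>0$, its \emph{parent} is obtained by deleting $t_j$ and $k_j$.

A \emph{cluster} in region $T'$ holds one random entry in each slot. The positions are uniform and independent. If $j=0$, the label is uniform. If $j>0$, the first $t_j$ bits of the label are copied from the parent and the remaining bits are uniform. All uncopied bits are independent of each other and of the positions.
\end{definition}

A cluster in region $T'$ has at most $(B(N_{T'}+1))^{T'+1}\le2^{5T'^3}$ slots. Consequently, given at most $W$ positions in outer regions and one cluster in each outer region, the probability that some slot occupies one of these positions is at most
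\[
\delta=W\,2^{5T^3-T^4}.
\]

\begin{lemma}
\label{lem:cluster}
Suppose that the threats to a table $A$ are $6$-spread. Let $C$ consist of independent clusters, one in each outer region. With probability at least $3/4$, the family $A\cup C$ has a collision or violates $\gamma$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
We first arrange each threat as a forest, using the heavy path decomposition \cite{ST83}. Consider the entries of $V$ in one region $T'$, if there are any. Form the tree of all prefixes of their labels, and attach each entry as a leaf below its label. At each internal vertex, select an edge to a child with the most leaves below it. The selected edges partition the vertices into paths, one ending at each entry.

The entry $e$ whose path starts at $\lambda$ has no parent, and we set $t(e)=0$. The path of any other entry $e$ starts at a child of a vertex $u$ that lies on the path of another entry. We call that entry the parent of $e$, and we set $t(e)=|u|$. This arrangement has three properties.
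\begin{enumerate}
\item[(a)] The label of $e$ agrees with that of its parent on the first $t(e)$ bits.
\item[(b)] If $S$ is closed under parents, then $|\nd(S)|=\sum_{e\in S}(N_{T'}-t(e))$.
\item[(c)] An entry has at most $\log|V|\le T'$ proper ancestors. Indeed, each unselected edge at least halves the number of leaves.
\end{enumerate}

Choose a threat according to a $6$-spread distribution $\nu$. In each region $T'$, choose a uniformly random injection $f$ from the entries of $V$ in that region into $\{1,\dots,B(T')\}$. Assign a parentless entry $e$ to the slot $(f(e))$. Assign any other entry $e$ to the slot of its parent extended by $t(e),f(e)$. Say that $C$ \emph{realizes} $(V,f)$ if each assigned slot holds its entry. By (a) and (b), this has probability $p(V)$, where
\[
p(S)=2^{-|\nd(S)|}\prod_{e\in S}|X(e)|^{-1}=\frac{1}{\beta(S)}\prod_{e\in S}\rho(e).
\]
Let $Z$ be the average, over the random threat and $f$, of $\mathbf 1[C\text{ realizes }(V,f)]/p(V)$. Then $\Ex Z=1$.

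Two pairs $(V,f)$ and $(V',f')$ can both be realized only if they assign the same entries to their common slots. In that case these entries form a set $S\subseteq V\cap V'$ that is closed under parents and on which $f=f'$. By (b), both pairs are then realized with probability $p(V)p(V')/p(S)$. For a fixed $S\subseteq V\cap V'$, independent injections agree on $S$ with probability at most $\prod_{e\in S}2/B(e)$, where $B(e)$ is the value of $B$ in the region of $e$. Since $B(e)\rho(e)\ge2^{T^2}$, we obtain
\begin{align*}
\Ex Z^2&\le\Ex_V\sum_{S\subseteq V}\frac{\Pr_{V'}[S\subseteq V']}{p(S)}\prod_{e\in S}\frac2{B(e)}\\
&\le1+6\,\Ex_V\sum_{\emptyset\ne S\subseteq V}\ \prod_{e\in S}\frac2{B(e)\rho(e)}\\
&\le1+6\bigl((1+2^{1-T^2})^W-1\bigr)\le1.01.
\end{align*}
By Chebyshev's inequality, $\Pr[Z<1/2]\le0.04$.

Let $Z'$ be the part of $Z$ contributed by realizations in which some unassigned slot occupies a position inspected by the run of the threat. The positions of unassigned slots are independent of the event that the pair is realized. Thus $\Ex Z'\le\delta\le0.01$, and $\Pr[Z'\ge1/2]\le0.02$.

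It follows that $Z>Z'$ with probability at least $3/4$. In that case some threat is realized with no such interference. If $A\cup C$ has no collision, then it agrees with $A\cup V$ at all positions inspected by the run of this threat, and the run rejects.
\end{proof}

Now let $Q$ consist of $2^{6T'}$ clusters in each region $T'$, all independent. Call a finite table $F$ \emph{bad for $\gamma$} if the family $Q\cup F$ has no collision and satisfies $\gamma$, and the threats to it are $3$-spread. We need a very small bound on the probability of this event, because $F$ will be chosen with knowledge of $Q$.

\begin{lemma}
\label{lem:rare}
For each fixed $F$, the probability that $F$ is bad for $\gamma$ is at most $2^{1-k}$, where $k=2^{4T}$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:rare}]
For $1\le j\le2^{6T}$, let $C_j$ consist of the $j$th cluster of each outer region. Given a set $J$ of $k$ such indices and $I\subseteq J$, let $A_I$ be the family $Q\cup F$ with the $C_j$ for $j\in J\setminus I$ removed. Let $\mathcal E_J$ be the event that $Q\cup F$ has no collision and satisfies $\gamma$, and that the threats to $A_I$ are $6$-spread for every $I\subseteq J$.

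Suppose that $F$ is bad, with $\nu$ as witness. The run of a threat inspects positions of at most $W$ of the $C_j$. For a uniformly random $J$, it therefore meets some $C_j$ with $j\in J$ with probability at most $Wk2^{-6T}\le1/4$. Hence, for at least half of the sets $J$, the threats that meet no such $C_j$ have $\nu$-probability at least $1/2$. These are threats to every $A_I$, and conditioning $\nu$ on them gives a $6$-spread distribution. So $\mathcal E_J$ holds for at least half of the sets $J$. It now suffices to show that $\Pr[\mathcal E_J]\le2^{-k}$ for each $J$.

Condition on $A_I$, cluster by cluster, and let $s=|J\setminus I|$. We prove by induction on $s$ that the conditional probability of $\mathcal E_J$ is at most $2^{-s}$, and that it is at most $2^{-s-3}$ if $A_I$ has a collision or violates $\gamma$. This is clear if $s=0$ or if $A_I$ has a collision. Two cases remain.
\begin{enumerate}
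\item[I:] $A_I$ violates $\gamma$. Fix a rejecting run. The event $\mathcal E_J$ requires some $C_j$ with $j\in J\setminus I$ to occupy a position that this run inspects. Take a union bound over $j$, and apply the induction hypothesis to $I\cup\{j\}$. The probability is at most $s\delta2^{-(s-1)}\le2^{-s-3}$.
\item[II:] $A_I$ satisfies $\gamma$. We may assume that the threats to $A_I$ are $6$-spread, since otherwise $\mathcal E_J$ fails. Reveal one more $C_j$. By Lemma~\ref{lem:cluster} and the induction hypothesis, the probability is at most $\frac14\,2^{-(s-1)}+2^{-(s-1)-3}\le2^{-s}$.
\end{enumerate}
Taking $I=\emptyset$ completes the proof.
\end{proof}

A table is \emph{$T$-small} if it has at most $2^T$ entries, all in regions at most $2^T$, and has at most $2^{T'}$ entries in each region $T'$. By (R3), the set of added entries is $T$-small throughout stage $T$.

\begin{lemma}[Saturation Lemma]
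\label{lem:sat}
There exist a table $Q$, with at most $2^{6T^3}$ entries in each region $T$, and a ledger $\Lambda_0$ with $\Lambda_0(\emptyset)\le1$, such that the following holds for every stage $T$. If $F$ is $T$-small and bad for some claim of stage $T$, then $\Lambda_0(F)\ge3$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Choose $Q$ at random as above. Give $\Lambda_0$ the empty root. Assign mass $3/\beta(F)$ to each $F$ that, for some $T$, is $T$-small and bad for a claim of stage $T$. By \eqref{eq:lower}, we need only find an outcome in which $Q$ has no collision and the total mass is at most $1$.

If $|F|<2^T$, then Lemma~\ref{lem:count} bounds the sum of $\beta(F)/\beta(F\cup\{e\})$, over entries $e\notin F$ in regions at most $2^T$, by
\[
\sum_{T'\le2^T}2^{3T'^2}\bigl(1+2^TN_{T'}\bigr)\le2^{4\cdot2^{2T}}.
\]
Building tables one entry at a time, we see that the sum of $1/\beta(F)$ over all $T$-small $F$ is at most $2^{5\cdot2^{3T}}$. By Lemma~\ref{lem:rare}, the expected total mass is at most
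\[
\sum_T3\cdot2^{5\cdot2^{3T}}\cdot2^{2^T}\cdot2^{1-2^{4T}}<\frac14.
\]
The probability of a collision in $Q$ is at most $\sum_T2^{12T^3-T^4}<1/4$. By Markov's inequality, a suitable outcome exists.
\end{proof}

We fix such $Q$ and $\Lambda_0$. The construction begins with $F=\emptyset$ and with $\Lambda_0$ as its only registered ledger.

\section{Forcing}
\label{sec:force}

We now show how to settle a question permanently with few additions. Section~\ref{sec:measure} invokes the following lemma so seldom that (R3) holds, and we assume (R3) here.

\begin{lemma}[Forcing Lemma]
\label{lem:force}
At any moment in stage $T=T(a,n)$, let a question of that stage be given. Obeying (R1) and (R2), we can add at most $W^3$ entries, all in regions at most $W$, and register at most $W^2$ ledgers, so as to reach one of the following outcomes.
\begin{enumerate}
\item[1.] We name a sign $\sigma\in\{-,+\}$, and $M_a^\sigma$ rejects the question relative to the final oracle. Every ledger just registered has root $\nd(w)$.
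\item[2.] We declare a \emph{conflict}. If nothing more is added during stage $T$, then both $M_a^-$ and $M_a^+$ accept the question relative to the final oracle.
\end{enumerate}
These guarantees hold for every continuation that obeys the rules.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:force}]
Let $R=\nd(w)$, taken in region $T$. For each sign $\sigma$ we maintain a finite list $P^\sigma$ of \emph{candidates}. A candidate is a pair $(\pi,K)$, where $\pi$ is a certificate for $M_a^\sigma$ and $K$ is an admissible set. It represents the guess that the final table satisfies $\pi$ and contains $K$. Each candidate has a mass $m>0$ and a \emph{weight}
\[
m\sum_{S\subseteq K\cap F}\beta_R(S).
\]
The sets $K$ in $P^\sigma$, with their masses and the root $R$, form a ledger whose value is the total weight of $P^\sigma$. Initially $P^\sigma$ consists of the $2^W$ candidates $(\pi,\emptyset)$, each of mass $1$. We repeat the following round.

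\begin{enumerate}
\item[(A)] While some candidate $(\pi,K)$ has $|K|<W+3$ and $Q\cup F\cup K$ violates $\pi$, fix a rejecting run and replace the candidate by its \emph{children}. These are the pairs $(\pi,K\cup\{e\})$ such that $K\cup\{e\}$ is admissible and the position of $e$ is inspected by the run and unoccupied in $Q\cup F\cup K$. If the parent has mass $m$ and $e$ lies in region $T'$, then the child has mass
\[
m\cdot2^{-4T'}\cdot2^{-|\nd(\{e\})\setminus(R\cup\nd(K))|}.
\]
\item[(B)] Let $\Omega^\sigma$ be the total weight of $P^\sigma$. For each nonempty $P^\sigma$, register its ledger with all masses divided by $\Omega^\sigma$. Then discard every candidate whose set is not feasible. If some $P^\sigma$ is now empty, name $\sigma$ and stop.
\item[(C)] Suppose that there are $(\pi^-,K^-)\in P^-$ and $(\pi^+,K^+)\in P^+$ such that $K^-\cup K^+$ is feasible and $Q\cup F\cup K^-\cup K^+$ satisfies both certificates. Then add $K^-\cup K^+$, register a ledger as described below, declare a conflict, and stop.
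\item[(D)] Say that $(\pi,K)$ \emph{upsets} $(\pi',K')$ if either $K'$ would not be feasible after adding $K$, or $Q\cup F\cup K\cup K'$ violates $\pi'$. Choose a candidate $(\pi,K)$ in one list that upsets candidates carrying at least half the weight of the other list. Add $K$, and discard every candidate whose set is no longer feasible.
\end{enumerate}

\emph{Step (D) is possible.} Take one candidate from each list, and suppose that neither upsets the other. Then the union of their sets is feasible by part 2 of Lemma~\ref{lem:rules}, and adding it would satisfy both certificates. So we would have stopped in (C). Now draw the two candidates independently, in proportion to their weights. In one of the two directions an upset occurs with probability at least $1/2$, and averaging gives the required candidate.

\emph{The procedure stops quickly.} By Lemma~\ref{lem:count}, the children at one position of a region $T'\ge T$ have total mass at most
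\[
m2^{-4T'}\bigl(1+(W+3)N_{T'}\bigr)\le m2^{-3T}.
\]
There are at most $W$ positions, and the new entry of a child is not in $F$. Hence the children together have at most half the weight of their parent.

On the other hand, passing to a child multiplies $m\beta_R(K)$ by $2^{-4T'}\rho(T')|X_{T'}|\ge2$. Every candidate therefore satisfies $m\beta_R(K)\ge2^{|K|}$. If a candidate of $P^\sigma$ survives (B), then the ledger just registered has value at most $1+\eta(K\setminus F)\le2$ at $F\cup K$. By \eqref{eq:lower},
\begin{equation}
\label{eq:survive}
2^{|K|}\le2\Omega^\sigma.
\end{equation}

The set added in (D) is feasible for both ledgers registered in (B). It therefore raises the total weight of each $P^\sigma$ by at most $\varepsilon\Omega^\sigma$, where
\[
\varepsilon=(W+3)2^{-3T}\le2^{-2T}.
\]
It follows that $\Omega^\sigma\le2^W(1+\varepsilon)^{8W}\le2^{W+1}$ throughout the first $8W$ rounds. By \eqref{eq:survive}, every survivor of (B) in these rounds has $|K|<W+3$. Thus each upset candidate is either discarded in (D) or replaced in the next (A), and it loses at least half its weight.

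From one round to the next, one of $\Omega^-,\Omega^+$ is thus multiplied by at most $3/4+\varepsilon$, and the other by at most $1+\varepsilon$. Their product starts at no more than $2^{2W}$ and is multiplied by at most $4/5$ in each round. After $7W$ rounds it is less than $1/4$. Then some $\Omega^\sigma$ is less than $1/2$, and by \eqref{eq:survive} no candidate of $P^\sigma$ survives (B). Hence there are at most $8W$ rounds, which gives the stated bounds on entries and ledgers.

\emph{Outcome 1 is correct.} Suppose that the final table satisfies a certificate $\pi$ of $M_a^\sigma$. We show that $P^\sigma$ always contains a candidate $(\pi,K)$ with $K\subseteq F_\infty$. This is true initially. By part 3 of Lemma~\ref{lem:rules}, such a candidate is never discarded.

Suppose that it is replaced in (A). The chosen run rejects on $Q\cup F\cup K$ but accepts on $Q\cup F_\infty$. So some position that it inspects is unoccupied in the first table and is occupied by an entry $e\in F_\infty$. The set $K\cup\{e\}$ is admissible, again by part 3 of Lemma~\ref{lem:rules}, so it gives a child of the required kind. Hence $P^\sigma$ never becomes empty, and $\sigma$ is not named.

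\emph{Outcome 2 is correct.} After the addition in (C), the table $Q\cup F$ satisfies the claim $\gamma$ formed by the earlier marks, the question, and $\pi^-,\pi^+$. The table $F$ is $T$-small, and $\Lambda_0(F)\le2$ by Lemma~\ref{lem:rules}. By the Saturation Lemma, $F$ is not bad for $\gamma$. That is, the threats to $Q\cup F$ are not $3$-spread. The ledger registered in (C) is the one supplied by Lemma~\ref{lem:dual}.

Assume that nothing more is added during stage $T$, and suppose that some run with $\pi^-$ or $\pi^+$ rejects on the final table. Let $V$ consist of the entries added after the conflict at positions that this run inspects. They lie in outer regions, so $V$ and the run form a threat. Once all of $V$ has been added, the registered ledger has value at least $3$. This contradicts Lemma~\ref{lem:rules}.
\end{proof}

\section{Measure}
\label{sec:measure}

We are ready to prove the main result.

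\begin{theorem}
\label{thm:main}
There is an oracle relative to which the following hold.
\begin{enumerate}
\item[1.] Every martingale approximated by a polynomial-time $\Sigma_2$ machine is bounded on some language in $\E$ that has circuits of size $O(n^4)$.
\item[2.] Every martingale approximated by a quasi-polynomial-time $\Sigma_2$ machine is bounded on some language in $\EXP\cap\Ppoly$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe stage $T=T(a,n)$. Let $g$ be the characteristic string of $L_a$ on the inputs of length less than $n$, which earlier stages have defined. Call a ledger \emph{primary} if it was registered before this stage, or if it is registered by the Forcing Lemma during this stage. Put
\[
G(v)=\sum_{\Lambda\text{ primary}}\Lambda^v(F),\qquad\theta=2^{-2T^2},
\]
where $G$ always refers to the current ledgers and the current $F$. Starting with $w=\lambda$, repeat the following steps until $|w|=N$.

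\begin{enumerate}
\item[1.] For each primary $\Lambda$, register $\Lambda^w$ with its masses divided by $\max\{1,\Lambda^w(F)\}$. We call this ledger a \emph{shadow} of $\Lambda$.
\item[2.] For each $v\in\{gw0,gw1\}$, perform a binary search, starting with $i_0=-1$ and $i_1=2^{2|v|+1}$. While $i_1>i_0+1$, apply the Forcing Lemma to $(v,i)$, where $i=\lfloor(i_0+i_1)/2\rfloor$. If it names $-$, set $i_0=i$. If it names $+$, set $i_1=i$. At the end, let $\widetilde d(v)=2^{-|v|}(i_0+2)$.
\item[3.] Choose a bit $b$ that minimizes $\widetilde d(gwb)+\theta G(wb)$, and replace $w$ by $wb$.
\end{enumerate}

If a conflict is declared, stop these steps at once, add nothing more in this stage, and let $y=0^N$. Otherwise, let $y$ be the final value of $w$, and add one feasible entry $(x,y)$ at an unoccupied position of region $T$, if there is one. In either case, let $y$ be the characteristic string of $L_a$ at length $n$, and put the corresponding marks into the oracle.

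Rules (R1) and (R2) are obeyed. The stage calls the Forcing Lemma at most $2N\cdot2^{n+2}\le W^2$ times. It therefore adds at most $W^5+1\le2^{T/2}$ entries, and (R3) follows. The Forcing Lemma registers at most $W^4\le2^T$ ledgers during the stage, and each primary ledger acquires at most $N$ shadows. Since
\[
\bigl(2^{(T-1)^2}+2^T\bigr)(N+1)\le2^{T^2},
\]
induction shows that at most $2^{T^2}$ ledgers are registered by the end of stage $T$.

Now suppose that $M_a$ approximates a martingale $d$ relative to the final oracle. By the Forcing Lemma, no stage $T(a,n)$ declares a conflict. Each binary search maintains the invariant that every $q$ for which $M_a$ accepts $(v,q)$ satisfies $i_0<q\le i_1+2$. At the end every such $q$ is within $1$ of $i_0+2$. Hence
\begin{equation}
\label{eq:approx}
|\widetilde d(v)-d(v)|\le2^{1-|v|}.
\end{equation}

\emph{The martingale is bounded on $L_a$.} Consider the quantity
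\[
U=d(gw)+\theta G(w)
\]
between iterations of steps 1--3 in stage $T=T(a,n)$. Fix an iteration. Let $\varepsilon$ be the sum of $\eta(e)$ over the entries added in it, and let $c$ be the number of primary ledgers registered in it.

Every addition in step 2 is feasible for the shadows registered in step 1. So, for each old primary $\Lambda$, step 2 raises $\Lambda^w(F)$ by at most $\varepsilon(1+\Lambda^w(F))$. Each new primary ledger has root $\nd(w)$ and value at most $2$. By part 2 of Lemma~\ref{lem:cond}, it contributes at most $2^{T+1}$ to $G(w)$.

By part 1 of Lemma~\ref{lem:cond} and the martingale identity, one of the two bits available in step 3 does not increase $d(gw)+\theta G(w)$. By \eqref{eq:approx}, the chosen bit increases it by at most $2^{1-|gw|}$. Thus the iteration replaces $U$ by at most
\[
(1+\varepsilon)U+\theta\bigl(\varepsilon2^{T^2}+c\,2^{T+1}\bigr)+2^{1-|gw|}.
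\]
At the start of the stage, each primary ledger contributes at most $2^{T+1}$ to $G(\lambda)$. There are at most $2^{T^2}$ primary ledgers in all, and the numbers $\varepsilon$ sum to at most $2^{-2T}$. Therefore, before the first iteration and after every iteration,
\[
U\le(1+2^{-T})\Bigl(d(g)+2^{-T}+\sum_{j=|g|}^{|g|+N-1}2^{1-j}\Bigr).
\]
We apply this for $n=0,1,2,\dots$ in turn, using $d(gy)\le U$ at the end of each stage. Since $d(\lambda)\le1$, $\sum_T2^{-T}\le1$, and $\prod_T(1+2^{-T})\le2$, we find that
\begin{equation}
\label{eq:twelve}
U\le2(1+1+4)=12
\end{equation}
at all of these moments. In particular, $d$ is at most $12$ on every prefix of $L_a$.

\emph{The language $L_a$ has small circuits.} When the iterations of stage $T$ are complete, \eqref{eq:twelve} gives $G(y)\le12/\theta$. By part 3 of Lemma~\ref{lem:cond}, the average over $x\in X_T$ of
\[
\sum_{\Lambda\text{ primary}}\delta_\Lambda(x)
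\]
is at most $12\rho(T)/\theta=12\cdot2^{-T^2}$. At least half of the positions in $X_T$ are unoccupied. For one of these, the sum is at most $24\cdot2^{-T^2}\le2^{-T}\eta(T)$.

Adding $(x,y)$ at this position raises each primary ledger by at most $\eta(T)$. Each shadow of this stage is a scaled-down copy of $\Lambda^v$ for some primary $\Lambda$ and some $v\sqsubseteq y$. By part 4 of Lemma~\ref{lem:cond}, it also rises by at most $\eta(T)$. Hence $\{(x,y)\}$ is feasible, and the stage does add an entry with label $y$.

Let $x$ be the position of that entry. A string $u$ of length $n$ belongs to $L_a$ if and only if $0xu$ belongs to the oracle. This gives a circuit of size $O(T(a,n)^4)$.

\emph{The language $L_a$ is in exponential time.} One query to the marks decides $L_a$ in time $2^{O(T(a,n))}$.

For fixed $a$, the number $T(a,n)$ is polynomial in $n$, and it is linear in $n$ if $M_a$ has a polynomial clock. Both parts of the theorem follow.
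\end{proof}

\begin{corollary}
\label{cor:measure}
There is an oracle relative to which $\Ppoly$ does not have measure $0$ in any of $\SE$, $\ZPE$, and $\SPE$, nor in any of their $\EXP$ counterparts. For the first three classes, the same is true of $\mathrm{SIZE}(n^5)$.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:measure}]
Each of the first three classes contains $\E$, and each counterpart contains $\EXP$. As noted in section~\ref{sec:notation}, their martingales are approximated by $\Sigma_2$ machines in polynomial and quasi-polynomial time, respectively. Apply Theorem~\ref{thm:main}.
\end{proof}

Li's algorithm \cite{Li24} produces, in single-valued $\mathrm{FS}_2\mathrm P$ and relative to every oracle, truth tables that require circuits of size $2^n/n$. Hitchcock's meagerness theorem \cite{Hit26} uses only this algorithm. Relative to our oracle, then, $\Ppoly$ is meager in $\SE$ and has measure $0$ in $\Delta_3\E$, but it does not have measure $0$ in $\SE$.

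It is worth noting where the argument stops working for the third level. A true $\Sigma_2$ statement is preserved only in outcome 2 of the Forcing Lemma, and only at the price of abandoning the current region. That price can be paid when it disqualifies the machine being attacked. Against a machine with a $\Sigma_2$ oracle, true statements would have to be preserved while decoys were still being added to the current region. Mayordomo's theorem shows that this cannot be done.

We do not know whether Theorem~\ref{thm:main} has an algebrizing version, or whether it extends to martingales computed with bounded error and an $\NP$ oracle.

\end{document}
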